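\documentclass[a4paper,reqno]{amsart}

\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\kk}{\mathsf{k}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\Adm}{\operatorname{Adm}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Min}{\operatorname{Min}}
\newcommand{\Max}{\operatorname{Max}}
\newcommand{\gldim}{\operatorname{gldim}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\I}{\mathbb I}
\newcommand{\PP}{\mathsf P}
\newcommand{\LL}{\mathsf L}
\newcommand{\KK}{\mathsf K}
\newcommand{\QQ}{\mathsf Q}
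\newcommand{\VV}{\mathsf V}
\newcommand{\cW}{\mathcal W}
\newcommand{\qand}{\quad\text{and}\quad}

\title[Cubical resolutions over interval endomorphism algebras]
{Cubical Resolutions over Interval Endomorphism Algebras:
A Short Proof of Aoki's Ext Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The interval representations of a finite connected poset $P$ determine a
finite-dimensional algebra $\Lambda_P$, the opposite of the endomorphism
algebra of their direct sum. Aoki computed the Ext groups between its
simple modules in terms of saturated pairs of intervals and deduced a
formula for its global dimension.

In this paper, we give a short and elementary proof of these results. We
construct an explicit projective resolution of each simple module, indexed
by the vertices of a single cube. The vertices at which a given
indecomposable projective occurs, if there are any, form a face of the
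cube. The Ext groups therefore vanish unless this face is a point, and we
show that this happens exactly for saturated pairs. No quasi-hereditary
structure or poset topology is used.

As an application, we recover the global dimension
$\min\{2\ell,m+\ell-2\}$ for the $m$ by $\ell$ grid, where
$m\geq\ell\geq2$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec:introduction}

The Ext groups between the simple modules of a finite-dimensional algebra
record the terms of their minimal projective resolutions, and so determine
the global dimension. They are most easily computed when the simple
modules have explicit resolutions of Koszul type. We find such resolutions
for the algebras that control the approximation of persistence modules by
interval representations \cite{AENY,BBH24}.

We begin with the setting. Fix a field $\kk$ and a finite connected poset
$P$. Denote by $\Int(P)$ the set of its \emph{intervals}, that is, its
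nonempty connected convex subsets, and by $\I_S$ the interval
representation with support $S$. Put
\[
G_P=\bigoplus_{S\in\Int(P)}\I_S
\qand
\Lambda_P=\End_P(G_P)^{\op}.
\]
There is one simple left $\Lambda_P$-module $\LL(S)$ for each interval $S$.

Aoki \cite{Aoki} described the extensions between these modules using the
following notions. For intervals $S,C\subseteq T$, let $\partial_T^+S$
consist of the elements of $T\setminus S$ that cover an element of $S$,
and let $\partial_T^-C$ consist of the elements of $T\setminus C$ that are
covered by an element of $C$. Given $S,C\in\Int(P)$, let $\cW(S,C)$ be the
set of intervals $T$ that contain $S$ as a relative downset, contain $C$
as a relative upset, and satisfy
\begin{equation}
\label{eq:extremal}
\partial_T^+S=\Max(T\setminus S)
\qand
\partial_T^-C=\Min(T\setminus C).
\end{equation}
The pair $(S,C)$ is \emph{saturated} if $\cW(S,C)$ has exactly one
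element. Put
\[
\bar\omega(S,C)=|\Max(C\setminus S)|+|\Min(S\setminus C)|,
\]
and let $\Omega(P)$ be the largest value of $\bar\omega$ on a saturated
pair. Our purpose is to give a direct proof of the following theorem
\cite[Theorems~6.3 and~6.5]{Aoki}.

\begin{theorem}[Aoki; Theorems~\ref{thm:ext} and~\ref{thm:gldim}]
\label{intro:ext}
For $S,C\in\Int(P)$ and $p\geq0$, the space
$\Ext^p_{\Lambda_P}(\LL(S),\LL(C))$ is one-dimensional if $(S,C)$ is
saturated and $p=\bar\omega(S,C)$, and is zero otherwise. Consequently,
$\gldim\Lambda_P=\Omega(P)$ over every field.
\end{theorem}

The new ingredient is a resolution of $\LL(S)$. Write $S^\uparrow$ and
$S^\downarrow$ for the upset and the downset generated by $S$, and put
$S^+=S^\uparrow\setminus S$ and $S^-=S^\downarrow\setminus S$.

\begin{theorem}[Theorem~\ref{thm:resolution}]
\label{intro:resolution}
The simple module $\LL(S)$ has a projective resolution with $p$th term
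\[
\bigoplus_{\substack{A\subseteq\Min(S^+),\ B\subseteq\Min(S)\\ |A|+|B|=p}}
\Hom_P(G_P,\I_{X_{A,B}}),
\qquad
X_{A,B}=(S\cup A)^\downarrow\setminus(S^-\cup B).
\]
Its differential is the signed sum of the maps that delete one element of
$A$ or $B$.
\end{theorem}

The set $X_{A,B}$ is the intersection of a downset depending only on $A$
and an upset depending only on $B$. As a result, an interval $C$ is one of
its connected components exactly when $A$ and $B$ each lie between two
fixed sets. The complex computing $\Ext^*_{\Lambda_P}(\LL(S),\LL(C))$ is
thus supported on a face of the cube, and it is exact unless that face is
a single vertex. It then remains only to compare this last condition with
saturation (Proposition~\ref{prop:saturated}).

Finally, we deduce the formula for the grid
$G_{m,\ell}=[m]\times[\ell]$ \cite[Theorem~7.1]{Aoki}.

\begin{theorem}[Aoki; Theorem~\ref{thm:grid}]
If $m\geq\ell\geq2$, then
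$\gldim\Lambda_{G_{m,\ell}}=\min\{2\ell,m+\ell-2\}$.
\end{theorem}

\medskip
\noindent
{\bf Related work.}
The only earlier proof of Theorem~\ref{intro:ext} that we know is the one
in \cite{Aoki}. It equips $\Lambda_P$ with a Reedy structure, resolves the
standard modules, and computes the standard--simple Ext groups by Dowker
duality. These groups and their duals are then assembled, through the
bimodule strata of a heredity chain, into a complex supported on
$\cW(S,C)$, which is shown to be a Boolean lattice. The differential of
that complex is produced by Gaussian elimination, and identifying it takes
two further bar resolutions and homotopy arguments for posets
\cite[Appendix~A]{Aoki}. Our differential is explicit from the start, and
these steps are not needed.

Our proofs rely on no result of \cite{Aoki}, but they borrow three ideas
from it. Sorting basis morphisms by their support to obtain exact
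complexes comes from the proof of \cite[Theorem~5.4]{Aoki}. The interval
$T'$ in the proof of Proposition~\ref{prop:saturated} is a one-sided
variant of the parametrization in \cite[Proposition~6.1]{Aoki}. The pairs
attaining the bound for grids are those of \cite[Section~7]{Aoki}.

The basis of morphisms between interval representations is due to
Blanchette--Br\"ustle--Hanson \cite[Proposition~5.5]{BBH24}. They also
described the morphisms that are irreducible relative to intervals
\cite[Proposition~6.8]{BBH25}, which amounts to the case $p=1$ of
Theorem~\ref{intro:ext}. Our construction is modelled on the antichain
resolutions of Iyama--Marczinzik \cite[Theorem~2.2]{IM22}, and on the
method of Chach\'olski--Guidolin--Ren--Scolamiero--Tombari \cite{CGRST},
who parametrize a family of representations by a semilattice and use
Koszul complexes there. That method assumes a thinness condition, which
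forces the Hom spaces within the family to have dimension at most one.
This fails in general for the family of all intervals. Asashiba
\cite{Asashiba} defines relative Koszul coresolutions for an arbitrary
finite family and uses them to compute relative Betti numbers.

Finiteness of $\gldim\Lambda_P$ was proved in \cite{AENY}. Its
stabilization for grids of fixed height was conjectured there and proved
in \cite{BDHS}, before the exact value was found in \cite{Aoki}.

\medskip
\noindent
{\bf Organization.}
Section~\ref{sec:preliminaries} contains two elementary lemmas. We
construct the resolution in Section~\ref{sec:resolution}, deduce
Theorem~\ref{intro:ext} in Section~\ref{sec:invariants}, and treat grids
in Section~\ref{sec:grids}.

\medskip
\noindent
{\bf Notation.}
Modules are finite-dimensional left modules, and $[n]=\{1,\ldots,n\}$. The
sets of minimal and maximal elements of $X\subseteq P$ are $\Min(X)$ and
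$\Max(X)$. Connectedness refers to the comparability graph, and $\pi_0(X)$
is the set of connected components of $X$. A \emph{relative} downset or
upset in $X$ is a downset or upset of the induced poset $X$.

\section{Preliminaries}
\label{sec:preliminaries}

\subsection{Convex sets, morphisms, and projectivization}

A subset $X\subseteq P$ is \emph{convex} if
$X=X^\uparrow\cap X^\downarrow$. Any intersection of an upset and a
downset is convex. For convex $X$, the sets
\[
X^+:=X^\uparrow\setminus X=X^\uparrow\setminus X^\downarrow
\qand
X^-:=X^\downarrow\setminus X=X^\downarrow\setminus X^\uparrow
\]
are an upset and a downset of $P$, respectively. We use this fact
throughout. Note that $X$ is a relative downset in a set $T\supseteq X$
exactly when $T\cap X^-=\varnothing$, and dually for upsets.

For convex $X$, let $\I_X$ be the representation of $P$ that is $\kk$ on
$X$ and zero elsewhere, with identity maps $\I_X(x)\to\I_X(y)$ for
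$x\leq y$ in $X$. It is the direct sum of the interval representations
$\I_C$ with $C\in\pi_0(X)$.

For convex $R$ and $X$, let $\Adm(R,X)$ be the set of nonempty connected
subsets $W\subseteq R\cap X$ that are relative downsets in $R$ and
relative upsets in $X$. Each of them is a component of $R\cap X$.

\begin{lemma}[{cf.\ \cite[Proposition~5.5]{BBH24}}]
\label{lem:basis}
The space $\Hom_P(\I_R,\I_X)$ has a basis
$\{\rho^W\mid W\in\Adm(R,X)\}$, where $\rho^W$ is the identity on $W$ and
zero elsewhere.
\end{lemma}

\begin{proof}
A morphism is a function $f\colon P\to\kk$ that vanishes outside $R\cap X$
and satisfies $f(x)=f(y)$ whenever $x\leq y$, $x\in R$, and $y\in X$. The
latter condition says that $f$ is constant on each component of $R\cap X$,
and is zero on any component having an element of $R\setminus X$ below it
or an element of $X\setminus R$ above it. The remaining components form
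$\Adm(R,X)$.
\end{proof}

In particular, $\End_P(\I_S)=\kk$ for $S\in\Int(P)$. The modules
$\PP(S)=\Hom_P(G_P,\I_S)$ are therefore the pairwise nonisomorphic
indecomposable projective $\Lambda_P$-modules, and their tops $\LL(S)$ are
one-dimensional. For convex $X$, we have
\begin{equation}
\label{eq:projective}
\Hom_P(G_P,\I_X)=\bigoplus_{C\in\pi_0(X)}\PP(C).
\end{equation}

\subsection{Cube complexes}

Number the elements of $P$ once and for all. For $x\in P$ and
$J\subseteq P$, put $\varepsilon(x,J)=(-1)^r$, where $r$ counts the
elements of $J$ with a smaller number than $x$. For
$E\subseteq F\subseteq P$, the \emph{cube complex} $\QQ[E,F]$ has a basis
vector $[J]$ of degree $|J|$ for each $E\subseteq J\subseteq F$, and
differential
\[
d[J]=\sum_{x\in J\setminus E}\varepsilon(x,J)\,[J\setminus\{x\}].
\]

\begin{lemma}
\label{lem:cube}
The complex $\QQ[E,F]$ is exact if $E\neq F$, and is $\kk$ in degree $|E|$
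if $E=F$.
\end{lemma}

\begin{proof}
Given $x\in F\setminus E$, put $h[J]=\varepsilon(x,J)[J\cup\{x\}]$ for
$x\notin J$ and $h[J]=0$ for $x\in J$. Then $dh+hd$ is the identity. The
case $E=F$ is clear.
\end{proof}

\section{Projective resolutions of simple modules}
\label{sec:resolution}

In this section, we prove Theorem~\ref{intro:resolution}. Fix
$S\in\Int(P)$, and consider the disjoint sets
\[
M=\Min(S^+)
\qand
N=\Min(S).
\]
For $A\subseteq M$ and $B\subseteq N$, put
\[
D_A=(S\cup A)^\downarrow,
\qquad
U_B=P\setminus(S^-\cup B),
\qquad
X_{A,B}=D_A\cap U_B.
\]
Every element strictly below an element of $N$ lies in $S^-$. Hence $U_B$
is an upset and $X_{A,B}$ is convex. Moreover,
$X_{\varnothing,\varnothing}=S$, and $S\cup A$ is a connected subset of
$X_{A,\varnothing}$.

Deleting $a\in A$ shrinks the downset $D_A$, while deleting $b\in B$
enlarges the upset $U_B$. This gives a quotient map and an inclusion
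\begin{equation}
\label{eq:edges}
\I_{X_{A,B}}\twoheadrightarrow\I_{X_{A\setminus\{a\},B}}
\qand
\I_{X_{A,B}}\hookrightarrow\I_{X_{A,B\setminus\{b\}}}.
\end{equation}
These maps form a commutative cube, because any composite from $(A,B)$ to
$(A',B')$ is the identity on $D_{A'}\cap U_B$ and zero elsewhere. Giving
the map that deletes $x$ the sign $\varepsilon(x,A\cup B)$, we obtain a
complex $\KK_\bullet(S)$ of representations with
\[
\KK_p(S)=\bigoplus_{|A|+|B|=p}\I_{X_{A,B}}.
\]

\begin{theorem}
\label{thm:resolution}
The complex $\Hom_P(G_P,\KK_\bullet(S))$ is a projective resolution of
$\LL(S)$.
\end{theorem}

\begin{proof}
Its terms are projective by \eqref{eq:projective}, and its term of degree
zero is $\PP(S)$. For $R\in\Int(P)$, put
$\VV=\Hom_P(\I_R,\KK_\bullet(S))$. It suffices to show that $\VV$ is exact
for $R\neq S$, and that for $R=S$ its homology is $\kk$ in degree zero.

By Lemma~\ref{lem:basis}, $\VV$ has a basis of triples $(A,B,W)$ with
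$W\in\Adm(R,X_{A,B})$. An inclusion in \eqref{eq:edges} leaves $W$
unchanged. A quotient map restricts $\rho^W$ to
$W\cap D_{A\setminus\{a\}}$, giving a sum of basis morphisms supported in
$W$. Hence the triples with $N\nsubseteq W$ span a subcomplex $\VV'$.

We first show that $\VV'$ is exact. Filter it by $|A|$, so that only the
inclusions act on the successive quotients. Since
$X_{A,B}=X_{A,\varnothing}\setminus B$ is a relative upset in
$X_{A,\varnothing}$, we have
\[
\Adm(R,X_{A,B})
=\{W\in\Adm(R,X_{A,\varnothing})\mid B\subseteq N\setminus W\}.
\]
For fixed $A$ and $W$, the set $B$ thus ranges over all subsets of the
nonempty set $N\setminus W$. The successive quotients are therefore direct
sums of complexes $\QQ[A,A\cup(N\setminus W)]$, which are exact by
Lemma~\ref{lem:cube}. So $\VV'$ is exact.

We next determine $\VV/\VV'$. Let $(A,B,W)$ be a basis triple with
$N\subseteq W$. Then $B=\varnothing$. As $W$ is a relative upset in
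$X_{A,\varnothing}$, it contains $S\cup A$. As it is also a relative
downset in $R$, it equals $R\cap D_A$. In particular,
$R\cap S^-=W\cap S^-=\varnothing$. Thus
\begin{equation}
\label{eq:survivors}
S\text{ is a relative downset in }R
\qand
A\subseteq M\cap R.
\end{equation}
Conversely, assume \eqref{eq:survivors} and put $W=R\cap D_A$. This is a
relative downset in $R$ with
$S\cup A\subseteq W\subseteq X_{A,\varnothing}$. Every element of
$X_{A,\varnothing}$ lies below an element of the connected set
$S\cup A\subseteq R$. Hence $W$ is connected, and the convexity of $R$
makes it a relative upset in $X_{A,\varnothing}$. So $(A,\varnothing,W)$
is a basis triple with $N\subseteq W$.

Deleting $a$ sends $(A,\varnothing,R\cap D_A)$ to
$(A\setminus\{a\},\varnothing,R\cap D_{A\setminus\{a\}})$. We conclude that
\[
\VV/\VV'\cong
\begin{cases}
\QQ[\varnothing,M\cap R]&\text{if $S$ is a relative downset in $R$},\\
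0&\text{otherwise}.
\end{cases}
\]
If $R=S$, then $M\cap R=\varnothing$. If $S$ is a proper relative downset
in $R$, then the connected set $R$ contains some $r\in S^+$. Any $a\in M$
with $a\leq r$ lies in $R$ by convexity, so $M\cap R\neq\varnothing$.
Lemma~\ref{lem:cube} completes the proof.
\end{proof}

\begin{remark}
The resolution is not always minimal. Let $P=\{s,u,v\}$ with the relations
$s<u$ and $s<v$. For $S=\{s\}$, the complex $\KK_\bullet(S)$ is
\[
\I_{\{u\}}\oplus\I_{\{v\}}
\longrightarrow
\I_P\oplus\I_{\{u\}}\oplus\I_{\{v\}}
\longrightarrow
\I_{\{s,u\}}\oplus\I_{\{s,v\}}
\longrightarrow
\I_{\{s\}}.
\]
Each of $\I_{\{u\}}$ and $\I_{\{v\}}$ occupies an edge of the cube and
cancels. The other four summands each occupy one vertex.
\end{remark}

\section{Homological invariants}
\label{sec:invariants}

In this section, we restate saturation as a condition on $S$ and $C$
alone, and then read the same condition off the resolution.

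\subsection{Saturated pairs}

Let $S,C\in\Int(P)$. An interval $T\supseteq S\cup C$ belongs to
$\cW(S,C)$ if and only if
\begin{align}
T\cap S^-&=\varnothing,
&T\cap S^+&=\Max(T)\setminus S,
\label{eq:upper}\\
T\cap C^+&=\varnothing,
&T\cap C^-&=\Min(T)\setminus C.
\label{eq:lower}
\end{align}
Indeed, if $S$ is a relative downset in $T$, then
$\Max(T\setminus S)=\Max(T)\setminus S$ and
\[
\Min(T\cap S^+)\subseteq\partial_T^+S\subseteq T\cap S^+.
\]
These three sets coincide as soon as one of them is contained in
$\Max(T)$. We may therefore replace $\partial_T^+S$ by $T\cap S^+$ in
\eqref{eq:extremal}, which gives \eqref{eq:upper}. The argument for
\eqref{eq:lower} is dual, where duality means reversing the order and
interchanging $S$ and $C$.

\begin{proposition}
\label{prop:saturated}
The pair $(S,C)$ is saturated if and only if
\begin{gather}
S\cap C^+=\varnothing=C\cap S^-,
\tag{S1}\label{eq:S1}\\
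S^+\setminus C^+=\Max(C)\setminus S,
\tag{S2}\label{eq:S2}\\
C^-\setminus S^-=\Min(S)\setminus C.
\tag{S3}\label{eq:S3}
\end{gather}
\end{proposition}

\begin{proof}
Assume the three conditions and put $Z=S\cup C$. By \eqref{eq:S1}, $Z$
meets neither $S^-$ nor $C^+$. By \eqref{eq:S2}, we have
$\Max(C)\subseteq S^\uparrow$ and $S^+\subseteq C^\uparrow$. The first
inclusion shows that $Z$ is connected. The second gives
$Z=Z^\uparrow\setminus C^+$, so $Z$ is convex and
\[
Z\cap S^+=S^+\setminus C^+=\Max(C)\setminus S=\Max(Z)\setminus S.
\]
The last equality holds because $C$ is a relative upset in $Z$ containing
$Z\setminus S$. Together with the dual identity, this proves
$Z\in\cW(S,C)$. For any $T\in\cW(S,C)$, we have
\[
\Max(T)\setminus S=T\cap S^+\subseteq S^+\setminus C^+\subseteq C.
\]
Thus $\Max(T)\subseteq Z$, and dually $\Min(T)\subseteq Z$. Since
$Z\subseteq T$ is convex, $T=Z$. Hence $(S,C)$ is saturated.

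Conversely, assume that $\cW(S,C)=\{T\}$. Then \eqref{eq:S1} is immediate
from \eqref{eq:upper} and \eqref{eq:lower}, and by duality it remains to
prove \eqref{eq:S2}. The set $A:=T\cap S^+=\Max(T)\setminus S$ is an
antichain, and it is a relative downset in $S^+$ because $T$ is convex.
Hence $A\subseteq\Min(S^+)$. Also, $T=T^\uparrow\cap(S\cup A)^\downarrow$.

We claim that $S^+\subseteq C^\uparrow$. Otherwise, choose
$a\in\Min(S^+)\setminus C^\uparrow$. Let $A'$ be the symmetric difference
of $A$ and $\{a\}$, and put
\[
T'=T^\uparrow\cap(S\cup A')^\downarrow.
\]
This convex set contains the connected set $S\cup A'$, and each of its
elements lies below an element of $S\cup A'$. So $T'$ is an interval. The
downset $S^-$ misses $T$, and hence misses $T'$. Since
$A'\subseteq\Min(S^+)$, we have $T'\cap S^+=A'=\Max(T')\setminus S$. Thus
$T'$ satisfies \eqref{eq:upper}, and $T'\neq T$.

The sets $T$ and $T'$ agree outside $\{a\}^\downarrow$, which is disjoint
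from $C^\uparrow$. Hence $T'\cap C^\uparrow=C$. As both sets contain $C$,
we obtain
\[
T'\cap C^\downarrow=T^\uparrow\cap C^\downarrow=T\cap C^\downarrow.
\]
This set contains $\Min(T)$ by \eqref{eq:lower}. So
$\Min(T)\subseteq T'\subseteq T^\uparrow$, and $\Min(T')=\Min(T)$.
Therefore $T'$ inherits \eqref{eq:lower} from $T$ and is a second element
of $\cW(S,C)$. This contradiction proves the claim.

By the claim, $S^+\setminus C^+\subseteq C\subseteq T$. As $T$ misses
$C^+$, it follows that $S^+\setminus C^+=T\cap S^+=\Max(T)\setminus S$.
This set lies in $C$, and $\Max(T)\cap C=\Max(C)$ because $C$ is a
relative upset in $T$. This gives \eqref{eq:S2}.
\end{proof}

\subsection{Ext groups between simple modules}

\begin{theorem}
\label{thm:ext}
For all $S,C\in\Int(P)$ and $p\geq0$,
\[
\Ext^p_{\Lambda_P}(\LL(S),\LL(C))\cong
\begin{cases}
\kk&\text{if $(S,C)$ is saturated and $p=\bar\omega(S,C)$},\\
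0&\text{otherwise}.
\end{cases}
\]
\end{theorem}

\begin{proof}
Apply $\Hom_{\Lambda_P}(-,\LL(C))$ to the resolution in
Theorem~\ref{thm:resolution}. By \eqref{eq:projective}, the resulting
complex has one basis vector for each $(A,B)$ with $C\in\pi_0(X_{A,B})$.
If both ends of a map in \eqref{eq:edges} have the summand $\I_C$, then the
map is the identity on it. The corresponding matrix entry of the
differential is thus the sign $\varepsilon$ of that map.

Now $C\in\pi_0(X_{A,B})$ means that $X_{A,B}=D_A\cap U_B$ contains $C$ and
meets neither $C^+$ nor $C^-$. If it contains $C$, then
$C^+\subseteq U_B$ and $C^-\subseteq D_A$. The condition therefore
separates into
\[
C\subseteq D_A\subseteq P\setminus C^+
\qand
C\subseteq U_B\subseteq P\setminus C^-.
\]
The set $C^+$ is an upset containing everything strictly above an element
of $\Max(C)$. So the first condition is equivalent to
$\Max(C)\subseteq S\cup A\subseteq P\setminus C^+$. On taking complements,
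the second becomes $C^-\subseteq S^-\cup B\subseteq P\setminus C$. Hence
$C\in\pi_0(X_{A,B})$ if and only if \eqref{eq:S1} holds and
\begin{equation}
\label{eq:face}
\Max(C)\setminus S\subseteq A\subseteq M\setminus C^+,
\qquad
C^-\setminus S^-\subseteq B\subseteq N\setminus C.
\end{equation}

It follows that our complex is either zero or the dual of $\QQ[E,F]$,
where $E$ is the union of the two lower bounds in \eqref{eq:face} and $F$
is the union of the two upper bounds. By Lemma~\ref{lem:cube}, its
cohomology is nonzero exactly when \eqref{eq:S1} holds and each lower
bound equals the corresponding upper bound. The cohomology is then $\kk$,
in degree $|\Max(C)\setminus S|+|\Min(S)\setminus C|$.

Equality of the bounds for $B$ is \eqref{eq:S3}. For $A$, note that
$M\setminus C^+=\Min(S^+\setminus C^+)$. If this set is contained in
$\Max(C)$, then it is all of $S^+\setminus C^+$, since anything strictly
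above one of its elements lies in $C^+$. Thus equality of the bounds for
$A$ is equivalent to \eqref{eq:S2}. By Proposition~\ref{prop:saturated},
the cohomology is nonzero exactly when $(S,C)$ is saturated.

Finally, \eqref{eq:S1} shows that $C\setminus S=C\setminus S^\downarrow$
is a relative upset in $C$, so $\Max(C)\setminus S=\Max(C\setminus S)$.
Dually, $\Min(S)\setminus C=\Min(S\setminus C)$. The degree found above is
therefore $\bar\omega(S,C)$.
\end{proof}

\begin{remark}
The face $A=\varnothing$ of the cube also yields the standard--simple
formula of \cite[Theorem~5.10]{Aoki}. The standard module $\Delta(S)$ is
the quotient of $\PP(S)$ by the span of the $\rho^W$ with $W\neq S$
\cite[Lemma~4.1]{Aoki}, or equivalently with $N\nsubseteq W$. The argument
for $\VV'$ in Theorem~\ref{thm:resolution} shows that this face, whose
sets are $X_{\varnothing,B}=S\setminus B$, resolves $\Delta(S)$. We have
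$C\in\pi_0(S\setminus B)$ exactly when $C$ is a relative upset in $S$ and
$S\cap C^-\subseteq B\subseteq\Min(S)\setminus C$. Hence
$\Ext^*_{\Lambda_P}(\Delta(S),\LL(C))$ is $\kk$ in degree
$|\Min(S\setminus C)|$ if $C\subseteq S$ and \eqref{eq:lower} holds for
$T=S$, and is zero otherwise.
\end{remark}

\subsection{Global dimension}

\begin{theorem}
\label{thm:gldim}
We have $\gldim\Lambda_P=\Omega(P)$, whatever the field $\kk$.
\end{theorem}

\begin{proof}
The global dimension of a finite-dimensional algebra is the supremum of
the degrees of the nonzero Ext groups between its simple modules. Apply
Theorem~\ref{thm:ext}.
\end{proof}

\section{Rectangular grids}
\label{sec:grids}

We give $G_{m,\ell}=[m]\times[\ell]$ the product order. It has $\ell$ rows
$[m]\times\{y\}$ and $m$ columns $\{x\}\times[\ell]$, and an antichain
meets each of them at most once.

\begin{theorem}
\label{thm:grid}
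If $m\geq\ell\geq2$, then
$\gldim\Lambda_{G_{m,\ell}}=\min\{2\ell,m+\ell-2\}$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:gldim}, we must compute $\Omega(G_{m,\ell})$.

For the upper bound, let $(S,C)$ be saturated. Put $A=\Max(C)\setminus S$
and $B=\Min(S)\setminus C$, so that $\bar\omega(S,C)=|A|+|B|$. Both sets
are antichains, so $|A|+|B|\leq2\ell$. If neither has $\ell$ elements,
then $|A|+|B|\leq2\ell-2\leq m+\ell-2$. Otherwise, as the grid is
self-dual, we may assume that $|B|=\ell$. Then $S$ has a minimal element
in the top row. Since $S$ is connected and $|S|\geq2$, it contains a
strictly larger element, so $(2,\ell)\in S^\downarrow$. The first two
columns thus lie in $S^\downarrow$. They miss $A$, because
$A\subseteq S^+$ by \eqref{eq:S2}. Hence $|A|\leq m-2$, and again
$|A|+|B|\leq m+\ell-2$.

For the lower bound, put $H_d=\{(x,y)\in G_{m,\ell}\mid x+y=d\}$. The
union of two consecutive nonempty levels $H_d$ is a convex zigzag, and so
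is an interval. If $m\geq3$, take
\[
S=H_{\ell+1}\cup H_{\ell+2}
\qand
C=H_{\ell+2}\cup H_{\ell+3}.
\]
Condition \eqref{eq:S1} is clear. Since every maximal chain meets every
nonempty level,
\[
S^+\setminus C^+=H_{\ell+3}=\Max(C)\setminus S
\qand
C^-\setminus S^-=H_{\ell+1}=\Min(S)\setminus C.
\]
By Proposition~\ref{prop:saturated}, the pair is saturated, and
$\bar\omega(S,C)=|H_{\ell+3}|+|H_{\ell+1}|=\min\{\ell,m-2\}+\ell$. If
$m=\ell=2$, take $S=H_2$ and $C=H_2\cup H_3$. Then \eqref{eq:S1} holds,
both sides of \eqref{eq:S2} are $H_3$, and both sides of \eqref{eq:S3} are
empty. This pair is saturated with $\bar\omega(S,C)=2$.
\end{proof}

\begin{remark}
For $|P|>1$, the interval-resolution global dimension of $P$ equals
$\gldim\Lambda_P-2$ \cite[Propositions~3.15 and~4.5]{AENY}. It is
therefore $\Omega(P)-2$ in general, and $\min\{2\ell-2,m+\ell-4\}$ for
$G_{m,\ell}$. As observed in \cite{Aoki}, this implies
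\cite[Conjectures~4.11 and~4.12]{AENY}.
\end{remark}

\end{document}
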